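\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\Uq}{\mathcal U_q(su(2))}
\newcommand{\Sq}{\mathcal A(S^2_q)}
\newcommand{\oh}{\frac12}
\newcommand{\acts}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}

\title{The Dirac Operator on the Standard Podle\'s Sphere\\
Seen from its Classical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\k{a}browski and Sitarz that
the standard Podle\'s sphere has, up to a constant, exactly one
equivariant Dirac operator for their spinor representation and reality
structure. Evaluation at the classical point of the sphere reduces
uniqueness to two identities between monomials. No recurrence for the
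eigenvalues, estimate of matrix elements or computer algebra is needed.
\end{abstract}

\section*{1. Introduction.}

D\k{a}browski and Sitarz [2] showed that the standard Podle\'s sphere [8]
satisfies the algebraic axioms of a real spectral triple [1]. Their main
theorem also says that, once the spinor representation and the reality
operator are fixed, the equivariant Dirac operator is unique up to a
constant. Their proof works with matrix elements of double commutators
and relies in part on computer algebra. Schm\"udgen and Wagner [9] then
explained why the operator exists, by placing the spinors inside the
algebra of quantum $SU(2)$.

We prove the whole theorem by hand, for the original data and the full
range of parameters. For existence we use the mechanism of [9]. The main
simplification concerns uniqueness (Lemma 4): an equivariant operator is
determined by its values at the classical point, and the first order
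condition leaves only one of these values free. The passage between the
two pictures of spinors comes from the norms of the monomials $a^rb^s$.
We assume only the textbook facts listed in Section 2.

\section*{2. The quantum sphere and the two actions.}

Let $0<q\le1$. We use the $q$-numbers $[x]=(q^x-q^{-x})/(q-q^{-1})$,
with $[x]=x$ for $q=1$, the factorials $[n]!=[1]\cdots[n]$, and the rule
\begin{equation}\label{add}
[x+y]=q^x[y]+q^{-y}[x].
\end{equation}
The conventions are those of [2]. The facts in this section can be found
in [6, Chapters 3 and 4]; for $q=1$ they are the classical facts about
$SU(2)$ and its Lie algebra, with $k=1$.

The $*$-algebra $P=\CA(SU_q(2))$ has generators $a,b$ and relations
\begin{equation}\label{rel}
ba=qab,\quad b^*a=qab^*,\quad bb^*=b^*b,\quad
a^*a+q^2b^*b=1=aa^*+bb^*.
\end{equation}
They express each word through \emph{monomials} $a^rb^sb^{*t}$ and
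$a^{*r}b^sb^{*t}$ of no greater length. The sphere $\Sq$ is the unital
$*$-subalgebra generated by $A=bb^*$ and $B=ab$. Its \emph{classical
point} is the restriction of the character $\eps$ of $P$ with
$\eps(a)=\eps(a^*)=1$ and $\eps(b)=\eps(b^*)=0$.

The Hopf $*$-algebra $\Uq$ has generators $e$, $f=e^*$ and an invertible
$k=k^*$, with $\Delta k=k\otimes k$ and
$\Delta h=h\otimes k+k^{-1}\otimes h$ for $h=e,f$. Its irreducible
$*$-representation $V_l$ has an orthonormal basis of vectors $\ket{l,m}$
of \emph{weight} $m=-l,\dots,l$, on which $k=q^m$ and
\[
\begin{aligned}
f\ket{l,m}&=\sqrt{[l-m][l+m+1]}\,\ket{l,m+1},\\
e\ket{l,m}&=\sqrt{[l+m][l-m+1]}\,\ket{l,m-1}.
\end{aligned}
\]
Only the spins $l-1,l,l+1$ can occur in $V_1\otimes V_l$.

\medskip\noindent\emph{The actions.}
The Hopf pairing makes $P$ a module algebra for commuting left and right
actions $\acts$ and $\triangleleft$ of $\Uq$. Put
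$\partial_+x=q\,x\triangleleft e$ and
$\partial_-x=q^{-1}x\triangleleft f$. The table gives these operators on
the generators, together with two gradings of $P$.
\[
\begin{array}{c|cccc}
x&a&b&a^*&b^*\\\hline
\text{weight}&1/2&1/2&-1/2&-1/2\\
\text{degree }|x|&-1&1&1&-1\\
e\acts x&-b^*&q^{-1}a^*&0&0\\
f\acts x&0&0&qb&-a\\
\partial_+x&0&a&-qb^*&0\\
\partial_-x&b&0&0&-q^{-1}a^*
\end{array}
\]
``Equivariant'' always refers to the left action. This action preserves
the degree, and $\partial_\pm$ are equivariant. For homogeneous $x,y$,
\begin{gather}
\partial_\pm(xy)=q^{-|y|/2}(\partial_\pm x)\,y+q^{|x|/2}x\,\partial_\pm y,
\label{leib}\\
f\acts x^*=-q\,(e\acts x)^*.\label{star}
\end{gather}

\noindent\emph{The scalar product.}
The Haar state $\tau$ of $P$ is faithful, and $\tau(A^s)=q^{-s}/[s+1]$.
For the scalar product $\langle x,y\rangle=\tau(x^*y)$ the left action is
a $*$-representation. Left multiplication is a $*$-representation of $P$.
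It is bounded, since by \eqref{rel} the generators act as contractions.

\section*{3. Spinor representations of \boldmath$\Sq$.}

Let $P_\pm\subset P$ consist of the elements of degree $\pm1$. Both
spaces are bimodules over $\Sq$. From now on $l=\oh,\frac32,\dots$, and
\[
w_l^\pm=a^{l\mp\oh}\,b^{l\pm\oh}\in P_\pm .
\]

\begin{lemma}
For all integers $r,s\ge0$,
\begin{equation}\label{norm}
\|a^rb^s\|^2=q^{-rs-r-s}\,\frac{[r]!\,[s]!}{[r+s+1]!}.
\end{equation}
Moreover $P_\pm\cong V_{1/2}\oplus V_{3/2}\oplus\cdots$, with highest
weight vectors $w_l^\pm$.
\end{lemma}

\begin{proof}
For $r=0$, \eqref{norm} is the value of $\tau(A^s)$. The relation
$a^*a+q^2b^*b=1$ gives
$\|a^{r+1}b^s\|^2=\|a^rb^s\|^2-q^{2r+2}\|a^rb^{s+1}\|^2$, so
\eqref{norm} follows from \eqref{add} by induction on $r$.

A monomial of length $2l$ in $P_\pm$ has $l\pm\oh$ letters from
$\{b,a^*\}$ and $l\mp\oh$ letters from $\{a,b^*\}$. It is determined by
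its power of $a$ or $a^*$, so there are $2l+1$ such monomials. Those of
length at most $2L$ thus span a $\Uq$-module of dimension at most
$\sum_{l\le L}(2l+1)$. For each $l\le L$ this module contains the nonzero
vector $w_l^\pm$, which has weight $l$ and is killed by $f$. Hence it
equals $\bigoplus_{l\le L}V_l$.
\end{proof}

Formula \eqref{norm} is symmetric in $r$ and $s$, so $w_l^+$ and $w_l^-$
have the same norm $\nu_l$. We fix the standard orthonormal basis
$\ket{l,m}_\pm$ of $P_\pm$ by
\[
\ket{l,l}_\pm=w_l^\pm/\nu_l .
\]
Let $\pi_\pm$ be left multiplication by $\Sq$ on the completion $\CH_\pm$
of $P_\pm$. The only purpose of the next lemma is to show that these are
the representations called $\pi_\pm$ in [2], where they are defined by
the formulae below, with $B^*$ acting as the adjoint of $B$.

\begin{lemma}
On $P_\pm$ we have $B\ket{l,m}=\sum_jB^j_{l,m}\ket{l+j,m+1}$ and
$A\ket{l,m}=\sum_jA^j_{l,m}\ket{l+j,m}$, where $j=+1,0,-1$ and
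\begin{equation}\label{B}
\begin{aligned}
B^+_{l,m}&=q^m\sqrt{[l+m+1][l+m+2]}\;\alpha^+_l,\\
B^0_{l,m}&=q^m\sqrt{[l+m+1][l-m]}\;\alpha^0_l,\\
B^-_{l,m}&=q^m\sqrt{[l-m][l-m-1]}\;\alpha^-_l,
\end{aligned}
\end{equation}
\begin{equation}\label{A}
\begin{aligned}
A^+_{l,m}&=-q^{m+l+\oh}\sqrt{[l-m+1][l+m+1]}\;\alpha^+_l,\\
A^0_{l,m}&=\frac{1+q^{-\oh}\big([l-m+1][l+m]-q^2[l-m][l+m+1]\big)
\alpha^0_l}{1+q^2},\\
A^-_{l,m}&=q^{m-l-\oh}\sqrt{[l-m][l+m]}\;\alpha^-_l .
\end{aligned}
\end{equation}
The constants are $\alpha^-_{l+1}=-q^{2l+2}\alpha^+_l$ and
\begin{equation}\label{alpha}
\alpha^+_l=\frac{q^{-l-(3\pm1)/2}}{\sqrt{[2l+2]([4l+4]+[2][2l+2])}},
\quad
\alpha^0_l=\frac{(q-q^{-1})[l-\oh][l+\frac32]\pm q^{\pm1}}
{\sqrt q\,[2l][2l+2]} .
\end{equation}
\end{lemma}

\begin{proof}
The dependence on $m$ comes from equivariance, as in [2]. The element $B$
is a highest weight vector of spin $1$, so it changes $l$ by at most one.
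The coproduct gives the operator identities
\[
fB=q^{-1}Bf,\qquad eB-q^{-1}Be=q^{-3/2}\big(1-(1+q^2)A\big)k .
\]
The first reads
\[
\sqrt{[l-m][l+m+1]}\,B^j_{l,m+1}=q\sqrt{[l+j-m-1][l+j+m+2]}\,B^j_{l,m},
\]
which gives \eqref{B} with some constants $\alpha^j_l$. Inserting
\eqref{B} in the second and using \eqref{add} gives \eqref{A}.

To find the constants take $m=l$ and write $w=w_l^\pm=a^rb^s$. Since
$Bw=q^ra^{r+1}b^{s+1}$ and $bw=q^ra^rb^{s+1}$, formula \eqref{norm} yields
\[
B^+_{l,l}=q^{(r-s-3)/2}\sqrt{\frac{[r+1][s+1]}{[2l+2][2l+3]}},\qquad
A^0_{l,l}=\frac{\|bw\|^2}{\|w\|^2}=q^{r-1}\frac{[s+1]}{[2l+2]} .
\]
The first value gives $\alpha^+_l$, because $[2x]=(q^x+q^{-x})[x]$ implies
\[
\frac{[2l+1][2l+3]}{[r+1][s+1]}=q^{2l+2}+q^{-2l-2}+[2]
=\frac{[4l+4]}{[2l+2]}+[2].
\]
The second value gives $\alpha^0_l$, by two uses of \eqref{add}:
\[
\sqrt q\,[2l][2l+2]\,\alpha^0_l=q^r[s+1]-q^{-s}[r+1]
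=(q-q^{-1})[l-\tfrac12][l+\tfrac32]\pm q^{\pm1}.
\]
Finally $A=A^*$ implies $A^-_{l+1,m}=A^+_{l,m}$, which gives
$\alpha^-_{l+1}$.
\end{proof}

\section*{4. Reality and the Dirac operator on \boldmath$S^2_q$.}

Let $\CH=\CH_+\oplus\CH_-$ and $\pi=\pi_+\oplus\pi_-$, and let
$\gamma=\pm1$ on $\CH_\pm$. For any $p>0$, the reality operator of [2] is
the antilinear map of $W=P_+\oplus P_-$ given by
\begin{equation}\label{J}
J\ket{l,m}_\pm=i^{2m}p^m\ket{l,-m}_\mp .
\end{equation}

We shall twice need to lower a word $w=x_1\cdots x_N$ in the letters
$a,b$. By the coproduct, $e$ acts on one letter at a time, with the
factor $q^{\mu-\lambda}$, where $\lambda$ and $\mu$ are the total weights
to the left and to the right of that letter. So $e^j\acts w$ is a sum,
\emph{with positive coefficients}, over all ways of replacing $j$ of the
letters $x_i$ by $e\acts x_i$. When $j=N$, each pair of letters
contributes $q$ or $q^{-1}$, according to which of the two is lowered
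first. Summing over the $N!$ orders, we get
\begin{equation}\label{lower}
e^N\acts w=[N]!\,(e\acts x_1)\cdots(e\acts x_N).
\end{equation}

\begin{lemma}
The operators $J\pi(x)J$, $x\in\Sq$, are exactly the right
multiplications by elements of $\Sq$ on $W$.
\end{lemma}

\begin{proof}
Write $J_q$ for the operator \eqref{J} with $p=q$. We claim that
\begin{equation}\label{Jstar}
v^*=\pm i\,q^{\mp\oh}J_qv\qquad(v\in P_\pm).
\end{equation}
If $w_l^\pm=a^rb^s$, then $w_l^\mp=a^sb^r$. Since
$e^{2l}\ket{l,l}=[2l]!\,\ket{l,-l}$, formula \eqref{lower} gives
\[
\ket{l,-l}_\mp=\nu_l^{-1}(-b^*)^s(q^{-1}a^*)^r
=(-1)^sq^{-r}\big(\ket{l,l}_\pm\big)^*.
\]
This is \eqref{Jstar} for $v=\ket{l,l}_\pm$. By \eqref{J} we have
$fJ_q=-qJ_qe$, the same rule as \eqref{star}. So \eqref{Jstar} passes
from $v$ to $e\acts v$, and the claim follows. Applying it twice, we get
$J_q\pi(x)J_qv=-vx^*$.

For general $p$, let $\theta$ be the algebra automorphism of $P$ that
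multiplies elements of weight $m$ by $(p/q)^m$. Then
$J=J_q\theta=\theta^{-1}J_q$, so $J\pi(x)Jv=-v\,\theta(x)^*$. The map
$x\mapsto-\theta(x)^*$ is a bijection of $\Sq$.
\end{proof}

In particular $J\pi(y)J$ commutes with $\pi(x)$. Also, for a linear map
$T$ of $W$, the first order condition $[[T,\pi(x)],J\pi(y)J]=0$ for all
$x,y\in\Sq$ becomes
\begin{equation}\label{first}
T(xvy)=x\,T(vy)+T(xv)\,y-x\,T(v)\,y\qquad\text{for all }x,y\in\Sq
\text{ and all }v.
\end{equation}
Every term on the right has a factor $x$ or $y$ outside $T$. This is what
makes evaluation at the classical point effective.

\begin{lemma}
Let $T:P_+\to P_-$ be an equivariant linear map satisfying \eqref{first}.
If $\eps(Tb)=0$, then $T=0$.
\end{lemma}

\begin{proof}
Put $\varphi=\eps\circ T$. As $\eps$ kills $A$, $B$ and $B^*$, condition
\eqref{first} gives
\[
\varphi(AvA)=\varphi(BvB^*)=0\qquad(v\in P_+).
\]
The only monomial in $P_-$ not killed by $\eps$ is $a$, and $T$ preserves
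weights. So $\varphi$ vanishes in every weight other than $\oh$. The
monomials of weight $\oh$ in $P_+$ are $b,bA,bA^2,\dots$, and \eqref{rel}
gives
\begin{equation}\label{two}
bA^{j+2}=A\,(bA^j)\,A,\qquad bA=q^3\,B\,b\,B^*+A\,b\,A .
\end{equation}
Since also $\varphi(b)=0$, we conclude that $\varphi=0$.

Thus the image of $T$ is a $\Uq$-submodule of $P_-$ killed by $\eps$. If
it were nonzero, by Lemma 1 it would contain some $a^{s+1}b^s$. But
$\eps(e^s\acts(a^{s+1}b^s))>0$, because the only term that survives is the
one in which every $b$ has been replaced by $q^{-1}a^*$.
\end{proof}

Following [2], we call $D$ a \emph{Dirac operator} if:
\begin{itemize}
\item $D$ is selfadjoint on a domain in $\CH$ containing $W$, and has
compact resolvent;
\item $Dh=hD$ for all $h\in\Uq$;
\item $D\gamma=-\gamma D$ and $DJ=JD$;
\item $[D,\pi(x)]$ is bounded for all $x\in\Sq$;
\item $[[D,\pi(x)],J\pi(y)J]=0$ for all $x,y\in\Sq$.
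\end{itemize}
The identities are understood on $W$, since $h$ and $J$ may be unbounded.
We need not assume $DW\subset W$. Even the weak form
$\langle Dhv,w\rangle=\langle Dv,h^*w\rangle$ of equivariance, for
$v,w\in W$, implies by Schur's lemma that the blocks of $D$ between
different spins vanish.

We can now prove Theorem 8 of [2], in both directions.

\begin{theorem}
Let $0<q\le1$ and $p>0$. The Dirac operators are exactly the closures of
the operators $D_z$, $z\in\mathbb C\setminus\{0\}$, defined on $W$ by
\begin{equation}\label{D}
D_z\ket{l,m}_+=z\,[l+\tfrac12]\,\ket{l,m}_-,\qquad
D_z\ket{l,m}_-=\bar z\,[l+\tfrac12]\,\ket{l,m}_+ .
\end{equation}
\end{theorem}

\begin{proof}
Put $n=l+\oh$. By \eqref{leib} and $ba=qab$,
\[
\begin{aligned}
\partial_+w_l^+&=\sum_{j=0}^{n-1}q^{j-n+1}a^{n-1}b^j\,a\,b^{n-1-j}
=[n]\,w_l^-,\\
\partial_-w_l^-&=\sum_{j=0}^{n-1}q^{j-n+1}a^{n-1-j}\,b\,a^jb^{n-1}
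=[n]\,w_l^+ .
\end{aligned}
\]
As $\partial_\pm$ are equivariant and $\|w_l^+\|=\|w_l^-\|$, this means
that $D_z=z\partial_+$ on $P_+$ and $D_z=\bar z\partial_-$ on $P_-$.

\emph{Existence.} By \eqref{D}, $W$ has an orthonormal basis of
eigenvectors of $D_z$, with $2n$ vectors for each eigenvalue
$\pm|z|[n]$. So $D_z$ is essentially selfadjoint, and since
$[n]\to\infty$, its closure has compact resolvent exactly when $z\ne0$.
Equivariance and the relations with $\gamma$ and $J$ are immediate from
\eqref{J} and \eqref{D}. For $x\in\Sq$ and $v\in P_\pm$, rule
\eqref{leib} gives
\[
\partial_\pm(xv)-x\,\partial_\pm v=q^{\mp\oh}(\partial_\pm x)\,v .
\]
Hence on each of $P_\pm$ the commutator $[D_z,\pi(x)]$ is left
multiplication by an element of $P$. It is therefore bounded, and it
commutes with right multiplications. By Lemma 3 this is the first order
condition.

\emph{Uniqueness.} A Dirac operator $D$ restricts to an equivariant map
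$P_+\to P_-$, which satisfies \eqref{first} by Lemma 3. Put $z=\eps(Db)$.
Since $\eps(\partial_+b)=\eps(a)=1$, Lemma 4 applies to $D-z\partial_+$
and shows that $D=D_z$ on $P_+$. Both operators are odd and symmetric, so
they agree on $P_-$ too. Thus $D$ is a selfadjoint extension of the
essentially selfadjoint operator $D_z$, and so equals its closure.
Compactness of the resolvent forces $z\ne0$.
\end{proof}

\section*{5. Conclusions.}

The Dirac operator is determined by the single number $z=\eps(Db)$, and
the reason is the pair of identities \eqref{two}. The only earlier proof
of uniqueness that we know is the original one in [2], to which [7] also
refers. There a second order recurrence for the eigenvalues, and then a
further constraint on its solutions, are extracted from double
commutators of the matrices \eqref{B}--\eqref{alpha}. In the present
proof those matrices are never multiplied. They appear only in Lemma 2,
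which identifies our representations with those of [2] and is not used
afterwards. The three computer verifications of [2] (the relations of the
sphere, the commutant property and the first order condition) are
replaced by associativity in $P$ and the Leibniz rule.

Several ingredients come from earlier work. The description of $D$ by the
right action, of its commutators as left multiplications and of $J$
through the involution is due to Schm\"udgen and Wagner [9]; see also
Neshveyev and Tuset [7], and the streamlined account of Wagner [11].
These papers construct the operator for $q\ne1$ and work with the
Peter--Weyl basis, for which we have substituted \eqref{norm} and
\eqref{lower}. Bases generated from highest weight vectors are used in
[10], where equivariant representations are matched with submodules of
$P$ by a general classification. The form \eqref{first} of Connes' first
order condition was studied by Dubois-Violette and Masson [3]. That an
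invariant differential operator is determined at one point is a classical
principle. Its quantum version, composition with the counit, underlies
the theory of covariant differential calculi on homogeneous spaces of
Hermisson [5] and of Heckenberger and Kolb [4]. Our contribution is to
apply this principle directly to the first order condition on spinors,
where it needs no differential calculus and no classification theorem.

\begin{center}\bf References\end{center}

\begin{itemize}
\item[{[1]}] {\sc A.~Connes}, {\it Noncommutative geometry and reality},
J.~Math.\ Phys.\ 36 (1995) 6194--6231.

\item[{[2]}] {\sc L.~D\k{a}browski, A.~Sitarz}, {\it Dirac operator on
the standard Podle\'s quantum sphere}, Banach Center Publ.\ 61 (2003)
49--58, math/0209048.

\item[{[3]}] {\sc M.~Dubois-Violette, T.~Masson}, {\it On the first order
operators in bimodules}, q-alg/9507028.

\item[{[4]}] {\sc I.~Heckenberger, S.~Kolb}, {\it Podle\'s' quantum
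sphere: dual coalgebra and classification of covariant first order
differential calculus}, math/0204264.

\item[{[5]}] {\sc U.~Hermisson}, {\it Construction of covariant
differential calculi on quantum homogeneous spaces}, math/9806008.

\item[{[6]}] {\sc A.~Klimyk, K.~Schm\"udgen}, {\it Quantum Groups and
Their Representations}, Springer, Berlin, 1997.

\item[{[7]}] {\sc S.~Neshveyev, L.~Tuset}, {\it A local index formula for
the quantum sphere}, Commun.\ Math.\ Phys.\ 254 (2005) 323--341,
math/0309275.

\item[{[8]}] {\sc P.~Podle\'s}, {\it Quantum spheres}, Lett.\ Math.\
Phys.\ 14 (1987) 193--202.

\item[{[9]}] {\sc K.~Schm\"udgen, E.~Wagner}, {\it Dirac operator and a
twisted cyclic cocycle on the standard Podle\'s quantum sphere},
J.~Reine Angew.\ Math.\ 574 (2004) 219--235, math/0305051.

\item[{[10]}] {\sc K.~Schm\"udgen, E.~Wagner}, {\it Representations of
cross product algebras of Podle\'s quantum spheres}, math/0305309.

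\item[{[11]}] {\sc E.~Wagner}, {\it On the noncommutative spin geometry
of the standard Podle\'s sphere and index computations}, J.~Geom.\ Phys.\
59 (2009) 998--1016, arXiv:0707.3403.
\end{itemize}

\end{document}
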